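\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{coro}{Corollary}
\newcommand{\RZ}{{\bf RZ}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the Wang--Yeh Theorem\\[4pt]
on Polynomials with Real Zeros}
\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{15pt}
\centerline{\bf Abstract}\vspace{7pt}

Let $f$ and $g$ be real polynomials with only real zeros and with leading
coefficients of equal sign, such that $g$ interlaces $f$ or alternates left
of $f$. Wang and Yeh proved that all zeros of
$$(bx+a)f(x)+(dx+c)g(x)$$
are real whenever $ad\ge bc$. We prove this from first principles by
bounding one sum of angles and computing one imaginary part. The same
argument covers both kinds of interlacing, multiple and common zeros, and
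all signs of $a,b,c,d$.

\section{Introduction}
\hspace*{\parindent}
Let $a_0,a_1,\ldots,a_n$ be nonnegative numbers, and put $a_k=0$ for all
other integers $k$. They form a {\em P\'olya frequency} (PF) sequence if the
matrix $(a_{i-j})_{i,j\ge0}$ has no negative minor. Such a sequence is
log-concave and unimodal. By a theorem of Aissen, Schoenberg and Whitney
\cite{ASW52}, the PF property holds exactly when $\sum a_kx^k$ has only real
zeros. Since generating polynomials in combinatorics are often given by
recurrences, one wants to know which operations keep the zeros real; see
Brenti \cite{Bre89} for a systematic account.

Write $\RZ$ for the set of real polynomials with only real zeros, all real
constants (including $0$) being counted as members. Let $f,g\in\RZ$ be
nonzero, with zeros $r_1\ge\cdots\ge r_n$ and $s_1\ge\cdots\ge s_m$
respectively, listed with multiplicity. As in \cite{WY05}, the notation
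$g\leadsto f$ means that $m\in\{n-1,n\}$ and
\begin{equation}\label{chain}
r_1\ge s_1\ge r_2\ge s_2\ge\cdots .
\end{equation}
One says that $g$ {\em interlaces} $f$ when $m=n-1$, and that $g$
{\em alternates left of} $f$ when $m=n$. Our subject is the main theorem of
Wang and Yeh \cite{WY05}.

\begin{thm}[Wang--Yeh]\label{main}
Suppose that $f,g\in\RZ$ have leading coefficients of the same sign and that
$g\leadsto f$. If $a,b,c,d$ are real numbers with $ad\ge bc$, then
$$F(x)=(bx+a)f(x)+(dx+c)g(x)\in\RZ .$$
\end{thm}
(If one also admits $f=0$ or $g=0$ by convention, the conclusion is obvious
in those cases.)

The proof in \cite{WY05} uses three lemmas, a reduction to simple negative
zeros, four cases for the signs of $a,b,c,d$, and reciprocal polynomials to
pass from $m=n-1$ to $m=n$. The simplest earlier proof known to us is that of
Liu and Wang \cite[\S2]{LW07}, who also obtain $bf+dg\leadsto F$. Their
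final deduction is short, but it rests on four preceding results, which
require counting sign changes, a perturbation and the continuity of zeros. It
also requires finding the sign of the leading coefficient of $F$. Ding and
Zhu \cite{DZ21} later recovered the application to triangular arrays
(Corollary \ref{tri} below) from the Hermite--Biehler theorem and the
Borcea--Br\"and\'en characterization of stability preservers.

The proofs in \cite{LW07,WY05} locate the real zeros of $F$. We instead
evaluate $F$ at a nonreal point and check that the value is not zero. Both
ingredients are classical. Lemma \ref{angle} is a form of one direction of
the Hermite--Biehler theorem, and its proof by angles is the one used for
Krein's theorem on meromorphic self-maps of the upper half-plane; see Levin
\cite[Ch.~VII]{Lev80}, and \cite{BT12} for extensions. Excluding a zero by
the sign of a real or imaginary part is a standard device for stable
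polynomials; see \cite{DZ21,Hol03,Wag11}. What we add is the observation
that, once $F$ is divided by $(bx+a)g$, these two ingredients give all of
Theorem \ref{main}.

Section 2 contains the complete proof and quotes no result from the
literature. In \S3 we recall how the applications to PF sequences follow, and
in \S4 we discuss which steps have been eliminated.

\section{Proof of Theorem \ref{main}}

\begin{lem}\label{angle}
Let $f,g$ be as in Theorem \ref{main}, with $f/g$ not constant. If
$\im z>0$, then $\im\bigl(f(z)/g(z)\bigr)>0$.
\end{lem}
{\bf Proof}\quad
For real $t$, let $\theta(t)\in(0,\pi)$ be the argument of $z-t$. This is a
strictly increasing function of $t$. If $m=n-1$, put $s_n=-\infty$ and
$\theta(s_n)=0$. The leading coefficients have a positive ratio, so the
nonzero number $f(z)/g(z)$ has argument
$$
\varphi=\sum_{i=1}^{n}\bigl[\theta(r_i)-\theta(s_i)\bigr]
=\theta(r_1)-\sum_{i=1}^{n-1}\bigl[\theta(s_i)-\theta(r_{i+1})\bigr]
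-\theta(s_n).
$$
Every bracket is nonnegative by (\ref{chain}), and $r_i>s_i$ for some $i$
because $f/g$ is not constant. Hence $0<\varphi\le\theta(r_1)<\pi$.
\qquad$\Box$
\\[10pt]
{\bf Proof of Theorem \ref{main}}\quad
If $f/g$ is constant or $a=b=0$, then $F$ is $g$ times a real polynomial of
degree at most one, and so $F\in\RZ$. Otherwise let $\im z>0$. Then
$(bz+a)g(z)\ne0$, and Lemma \ref{angle} gives
\begin{equation}\label{key}
\im\frac{F(z)}{(bz+a)g(z)}
=\im\left(\frac{f(z)}{g(z)}+\frac{dz+c}{bz+a}\right)
=\im\frac{f(z)}{g(z)}+\frac{(ad-bc)\im z}{|bz+a|^2}>0 .
\end{equation}
Thus $F$ has no zero above the real axis and, being a real polynomial, none
below it.
\qquad$\Box$

\begin{rem}
{\em
The number $\theta(r_i)-\theta(s_i)$ is the angle under which the interval
$(s_i,r_i)$ is seen from $z$. So Lemma \ref{angle} expresses the fact that
disjoint intervals of a half-line are seen under a total angle less than
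$\pi$. A coincidence $s_i=r_i$ contributes the angle $0$ and needs no special
treatment.
}
\end{rem}

\section{Applications of Theorem \ref{main}}
\hspace*{\parindent}
The following consequences, and the way they are deduced, are due to Wang and
Yeh \cite[\S3]{WY05}. We include them to show that their criterion for
triangular arrays needs none of the omitted lemmas either.

\begin{coro}\label{der}
Let $P\in\RZ$ have nonnegative coefficients, and let
$\alpha,\beta,\gamma,\delta$ be real with $\alpha\delta\ge\beta\gamma$. Then
$(\alpha x+\beta)P+x(\gamma x+\delta)P'\in\RZ$.
\end{coro}
{\bf Proof}\quad
This is clear for constant $P$. Otherwise $P'$ interlaces $P$ by Rolle's
theorem, and $P$ has no positive zero, so $P\leadsto xP'$. Apply Theorem
\ref{main} with $f=xP'$, $g=P$ and $(a,b,c,d)=(\delta,\gamma,\beta,\alpha)$.
\qquad$\Box$

\begin{coro}\label{tri}
Let $A(n,k)$ be nonnegative numbers that vanish outside the range
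$0\le k\le n$ and satisfy $A(0,0)=1$ and
$$A(n,k)=(rn+sk+t)A(n-1,k-1)+(an+bk+c)A(n-1,k)\qquad(n\ge1).$$
If $rb\ge as$ and $(r+s+t)b\ge(a+c)s$, then every row
$A(n,0),\ldots,A(n,n)$ is a PF sequence.
\end{coro}
{\bf Proof}\quad
The row polynomials $A_n(x)=\sum_kA(n,k)x^k$ satisfy
$$A_n=\bigl[(rn+s+t)x+an+c\bigr]A_{n-1}+x(sx+b)A_{n-1}' .$$
For $n\ge1$ we have
$$(rn+s+t)b-(an+c)s=(n-1)(rb-as)+(r+s+t)b-(a+c)s\ge0 .$$
Corollary \ref{der} and induction give $A_n\in\RZ$ for all $n$, and the
Aissen--Schoenberg--Whitney theorem applies.
\qquad$\Box$

\section{Concluding Remarks}
\hspace*{\parindent}
A proof that counts real zeros has to keep track of the degree of $F$, the
sign of its leading coefficient, and coincidences among the zeros. This
accounts for most of the case distinctions and for the limiting argument in
\cite{LW07,WY05}. None of these data enters (\ref{key}), where each of the
two main hypotheses controls one summand. The familiar fact that
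$af+cg\in\RZ$, which both earlier proofs use along the way, comes out here as
the case $b=d=0$.

Lemma \ref{angle} could also be obtained from the partial fraction expansion
of $g/f$. That route requires cancelling the common zeros, checking that the
remaining poles are simple, and finding the sign of each residue. The sum of
angles avoids these steps by working directly with the inequalities
(\ref{chain}).

Finally, reading (\ref{key}) backwards shows that the theorem fails for every
quadruple with $ad<bc$. In that case $-(di+c)/(bi+a)=u+iv$ with $u$ real and
$v>0$, where $i=\sqrt{-1}$. Take $f=vx^2+2ux-v$ and $g=2x$. The zeros of $f$
are real and of opposite signs, so $g\leadsto f$. Since $f(i)/g(i)=u+iv$, we
have $F(i)=0$. Moreover $F$ is not the zero polynomial, because the quadratic
$f$ is coprime to $g$ and cannot divide the nonzero polynomial $dx+c$. Hence
$F\notin\RZ$.

\end{document}
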